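\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Real components of moduli schemes of vector bundles]{Topological classification of the real components of moduli schemes of stable vector bundles on a real algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
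\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sig}{\sigma}

\begin{document}

\begin{abstract}
We classify the connected components of the real loci of the moduli schemes of stable vector bundles on a real algebraic curve of genus $g\geq 2$, for all ranks and degrees. With one exception, two components of the same rank are homotopy equivalent only if they are related by tensoring with a line bundle, dualising and permuting the ovals of the curve, and then they are diffeomorphic. The exception is the case of rank $2$ and even degree in genus $2$, where we also give the full classification. In that case there are more components than topological types of bundles, up to $15$ of them, which corrects the previously published count.
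\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth, geometrically connected, projective curve over $\R$, of genus $g\geq2$. We write $M=X(\C)$, $\sig$ for the complex conjugation of $M$, and $\Sigma=M/\sig$. The boundary $X(\R)$ of $\Sigma$ consists of $k$ circles, the \emph{ovals}. We put $a=0$ if $\Sigma$ is orientable and $a=1$ otherwise. Let $\cN^{r,d}$ be the moduli scheme of stable bundles of rank $r$ and degree $d$. Its real structure is induced by $E\mapsto\sig E:=\overline{\sig^*E}$, and $\cN^{r,d}(\R)$ is a manifold of dimension $r^2(g-1)+1$.

A bundle in $\cN^{r,d}(\R)$ carries a real or a quaternionic structure, that is, an antilinear lift of $\sig$ with square $1$ or $-1$, and this structure is unique up to isomorphism (\cite{BHH,Sch}). Its smooth isomorphism class $\tau$ is called the \emph{topological type} of the bundle. A quaternionic type is determined by $r$ and $d$. A real type is determined by $r$, $d$ and the first Stiefel--Whitney class $w\in(\Z/2)^k$ of the real part of the bundle over the ovals. Thus
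$$\cN^{r,d}(\R)=\bigsqcup_\tau N_\tau ,$$
where $N_\tau$ is the open and closed set of bundles of type $\tau$. For $r=1$, each $N_\tau$ is a torus (\cite{GH}).

The main theorem of Schaffhauser's paper \cite{Sch} counts the components of $\cN^{r,d}(\R)$ by identifying them with the $N_\tau$. It also shows that they are homeomorphic to one another when $k>0$ and $r$ is odd, and when $k=0$ and $g$ is odd. The other cases are left open there. The mod $2$ Betti numbers, computed for coprime $r$ and $d$ by Liu and Schaffhauser (\cite{LS}) and by Baird (\cite{B1}), do not depend on $w$. The closest result to ours is due to Baird (\cite[Theorem 1.2]{B2}): for fixed determinant, even rank and coprime degree, the integral cohomology determines the number of non-zero entries of $w$, provided that $r=2$ and $g\geq5$, or $r\geq4$ and $g\geq3$. Baird and Hu (\cite{BH}) identified the fixed-determinant spaces for $g=r=2$ and odd degree. More recently, Schaffhauser and Scognamiglio (\cite{SS}) counted the real components of the moduli schemes of \emph{semi-stable} bundles.

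We answer the question for every genus $g\geq2$, rank and degree, and we also compare components of different degrees. To state the result, we attach two invariants to a type $\tau$ of rank $r$ and degree $d$.
\begin{itemize}
\item If $k>0$, then $\delta(\tau)$ is the distance from $d$ to $r\Z$. If $k=0$, it is the distance to $2r\Z$ from $d$ when $\tau$ is real, and from $d+r(g-1)$ when $\tau$ is quaternionic.
\item If $k>0$ and $r$ is even, then $\nu(\tau)$ is the number of non-zero entries of $w$ when $\tau$ is real, and the symbol $\mathbb H$ when $\tau$ is quaternionic. In all other cases, $\nu(\tau)=0$.
\end{itemize}

\begin{theorem}\label{main}
Let $\tau$ and $\tau'$ be topological types on $X$ of the same rank $r\geq2$. Their degrees are arbitrary, except that we assume them to be odd if $g=r=2$. Then $N_\tau$ and $N_{\tau'}$ are connected, and the following conditions are equivalent:
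\begin{enumerate}
\item $N_\tau$ and $N_{\tau'}$ are homotopy equivalent;
\item $N_\tau$ and $N_{\tau'}$ are homeomorphic;
\item $N_\tau$ and $N_{\tau'}$ are diffeomorphic;
\item $\delta(\tau)=\delta(\tau')$ and $\nu(\tau)=\nu(\tau')$.
\end{enumerate}
\end{theorem}

\noindent Components of different ranks have different dimensions, so they are never homeomorphic. For a single moduli scheme, the cases left open in \cite{Sch} are settled as follows.

\begin{corollary}\label{cor}
Let $r$ be even, and assume that $d$ is odd if $g=r=2$.
\begin{enumerate}
\item Assume that $k>0$.
\begin{enumerate}
\item If $d$ is odd, the $2^{k-1}$ components of $\cN^{r,d}(\R)$ form exactly $\lceil k/2\rceil$ homeomorphism classes.
\item If $d$ is even, the $2^{k-1}+1$ components form exactly $\lfloor k/2\rfloor+2$ homeomorphism classes.
\end{enumerate}
\item Assume that $k=0$ and that $g$ and $d$ are even. Then the two components of $\cN^{r,d}(\R)$ are homeomorphic if and only if $d\equiv r/2 \pmod r$.
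\end{enumerate}
\end{corollary}

In the remaining case, the strictly semi-stable bundles form walls of codimension one, and $N_\tau$ can be disconnected.

\begin{theorem}\label{genus2}
Let $g=2$ and let $d$ be even. Put $m=2^{k-1}$ if $k>0$, and $m=1$ if $k=0$. Then $\cN^{2,d}(\R)$ has exactly $\binom{m+2}{2}$ connected components. Up to diffeomorphism, they are as follows.
$$\begin{array}{c|c|l}
(k,a)&\text{number}&\text{components}\\ \hline
(0,1),\ (1,0)&3&C\sqcup P\sqcup Y_1\\
(1,1)&3&C\sqcup 2Y_1\\
(2,1)&6&C\sqcup Y_0\sqcup 2Y_1\sqcup 2Z_3\\
(3,0)&15&C\sqcup Y_0\sqcup 4Y_1\sqcup 6Z_3\sqcup 3Z_4
\end{array}$$
Here $Y_0$ and $Y_1$ are the trivial and the non-trivial oriented $\R^3$-bundle over the $2$-torus. The manifolds $P$ and $C$ fibre over the $2$-torus; the fibre of $P$ is $\RP^3$ minus a ball, and that of $C$ has first Betti number $2m+1$. The manifold $Z_i$ has first Betti number $i$. Within a row, components with different names are not homeomorphic, and they are not homotopy equivalent except for $Y_0$ and $Y_1$.
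\end{theorem}

\noindent This corrects \cite[Theorem 1.1]{Sch}, which gives the numbers $2,2,3,5$ for these four rows. In particular, the bound $2^g+1$ of \cite[Corollary 1.2]{Sch} fails in genus $2$, where the optimal bound is $15$. The count of \cite{Sch} is correct in all other cases.

Our method is to compare $N_\tau$ with the classifying space of its gauge group, following Atiyah and Bott (\cite{AB}) and Daskalopoulos and Uhlenbeck (\cite{DU}). The idea of reading the degree from the codimension of the first unstable stratum goes back to Harder and Narasimhan (\cite{HN}), in the complex coprime case. That of reading $\nu$ from the gauge group is due to Baird (\cite{B2}). Most of our work concerns non-coprime degrees and small genus, where one has to show that the non-stable bundles do leave a trace in the homotopy type. We do not compare curves of different topological types.

\section{Families of vector bundles on a real algebraic curve}

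Throughout, $h=g-1$, and \emph{stable} means stable as a holomorphic bundle. We drop $\tau$ from the notation, and we mark with a prime the objects attached to a second type $\tau'$.

\subsection{Topological types}

By \cite{BHH} (see also \cite[Theorem 2.4]{Sch}), the only condition on a real type is $d\equiv\sum w_i\pmod 2$. The only conditions on a quaternionic type are that $d\equiv rh\pmod 2$, and that $r$ is even if $k>0$.

\begin{proposition}\label{diffeo}
If $r=r'$, $\delta=\delta'$ and $\nu=\nu'$, then $N$ and $N'$ are diffeomorphic.
\end{proposition}

\begin{proof}
Dualising and tensoring with a real or quaternionic line bundle induce diffeomorphisms. If $k=0$, there is a quaternionic line bundle of degree $h$, and there are real ones of all even degrees. So we can transform $\tau$ into the real type of degree $-\delta$. If $k>0$, there are real line bundles of all degrees, and we can again reach degree $-\delta$. Tensoring with a real line bundle $L$ adds $r\,w(L)$ to $w$, so for odd $r$ we can also reach every admissible $w$.

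It remains to permute the entries of $w$. Every permutation of the ovals is induced by a diffeomorphism of $\Sigma$, hence by a diffeomorphism $f$ of $M$ commuting with $\sig$. Composing with $\sig$ if necessary, and applying Moser's argument equivariantly, we may assume that $f$ preserves the area form. Now $N$ is the manifold of gauge classes of irreducible, $\sig$-invariant unitary connections with constant central curvature (\cite[Section 3]{Sch}). This description does not involve the complex structure, so pull-back by $f$ gives the required diffeomorphism.
\end{proof}

\noindent From now on, we assume that $r\geq 2$, that $d=-\delta$, and that $\tau$ is real if $k=0$. In particular, quaternionic types have $k>0$ and even rank and degree.

\begin{definition}
A real type is \textbf{even} if $r$ is even and $w=0$, and \textbf{odd} otherwise.
\end{definition}

\noindent The even types and the quaternionic types are those of the bundles $F\oplus\sig F$, with their natural real or quaternionic structure.

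\subsection{Stability}

Fix a smooth bundle $E$ of type $\tau$. Let $\cA$ be the affine space of compatible holomorphic structures on $E$, let $\cA^s\subset\cA^{ss}$ be the stable and semi-stable loci, and let $\cG$ be the group of automorphisms of $E$ commuting with its real or quaternionic structure. We denote by $\cU\subset\cB^{ss}\subset\cB$ the homotopy quotients of $\cA^s\subset\cA^{ss}\subset\cA$ by $\cG$. Then $\cB\simeq B\cG$, and there is a fibration
\begin{equation}\label{gerbe}
B\{\pm1\}\longrightarrow\cU\longrightarrow N .
\end{equation}
The invariant subsets of $\cA$ that we consider are locally pulled back from semi-analytic subsets of finite-dimensional slices. General position and Thom classes therefore apply to them as in finite dimension (compare \cite{AB,DU,LS}). We use the same name for such a subset and for its homotopy quotient. If $\kappa$ denotes the codimension of $\cA\setminus\cA^s$, then the pair $(\cB,\cU)$ is $(\kappa-1)$-connected.

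For two families $F_1,F_2$ of bundles, both real or both quaternionic, we denote by $V(F_1,F_2)$ the negative of the real index bundle of $\bar\partial$ on $F_1^*\otimes F_2$. Where $\Hom(F_1,F_2)=0$, this virtual bundle is the vector bundle $H^1(F_1^*\otimes F_2)^\sig$. It is then the normal bundle of the immersed locus of extensions of $F_2$ by $F_1$.

A bundle that is not stable either has a proper invariant sub-bundle of some rank $j$ and degree $e$ with $re\geq jd$, or is of the form $F\oplus\sig F$ (\cite[Proposition 2.7]{Sch}). By the usual Riemann--Roch count, these loci have codimension at least
\begin{equation}\label{codim}
j(r-j)h+re-jd\qquad\text{and}\qquad r^2h/2
\end{equation}
respectively. The second locus is empty for odd types. For a real type, we put
$$c=(r-1)h+\delta .$$

\begin{proposition}\label{kappa}
\begin{enumerate}
\item If $\tau$ is real and $r\geq4$, then $\kappa\geq\min(c,2(r-2)h)$. If moreover $\gcd(r,d)=1$, then $\kappa\geq\min(c,2(r-2)h+1)$.
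\item If $\tau$ is real and $r\leq3$, then $\kappa\geq c$ for odd types, and $\kappa\geq\min(c,2h)$ for even types.
\item If $\tau$ is quaternionic, then $\kappa\geq2h$ for $r=2$, and $\kappa\geq4$ for $r\geq4$.
\item $N$ is non-empty. It is connected unless $g=r=2$ and $d$ is even.
\item If $\tau$ is real, then $N$ is compact if and only if $\gcd(r,d)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a real type and $j\in\{1,r-1\}$, the inequality $re\geq jd$ implies $re-jd\geq\delta$; recall that $e$ is even if $k=0$. For a quaternionic type, $j$ and $e$ are even. So (1)--(3) follow from \eqref{codim}. They give $\kappa\geq1$ always, and $\kappa\geq 2$ outside the stated case, whence (4). If $\gcd(r,d)>1$, then $E$ is a sum of two real bundles of equal slope or is of the form $F\oplus\sig F$. It therefore has strictly semi-stable structures, and these are limits of stable ones. If $\gcd(r,d)=1$, then $\cN^{r,d}$ is projective. This proves (5).
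\end{proof}

\noindent Among connected manifolds of a given dimension, compactness is a homotopy invariant, since it is detected by the top homology group with coefficients in $\F$.

We now describe a neighbourhood of the first stratum. Let $\tau$ be real, with $\kappa\geq c$. Let $\Theta$ be a component of the space of real line bundles of degree $0$. It is a $g$-torus, over which we fix a real Poincar\'e family $L$. Let $S_\Theta$ be the locus of extensions
$$0\longrightarrow L_0\longrightarrow E_0\longrightarrow F\longrightarrow0,\qquad L_0\in\Theta,\quad F\text{ stable}.$$
At a general point $E_0$ of $S_\Theta$, the bundle $L_0$ is the only line sub-bundle of degree $0$, and $\Hom(L_0,F)=0$. There $S_\Theta$ is a submanifold with normal space $H^1(L_0^*\otimes F)^\sig$, of dimension $c$. Since $\kappa\geq c$, it coincides near a general point with $\cA\setminus\cA^s$. Let $D$ be a small normal disc at such a point. We call $\partial D\subset\cA^s$ a \textbf{linking sphere} of $S_\Theta$.

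Put $n=rh+\delta$, so that $\dim(\Theta\times D)=n+1$. Over $\Theta\times D$, the operator $\bar\partial$ on $L^*\otimes E$ has index $-n$, and it is injective except at $(L_0,E_0)$, where its kernel is a line. The exact sequence
$$0\to H^1(\cO)^\sig\to H^1(L_0^*\otimes E_0)^\sig\to H^1(L_0^*\otimes F)^\sig\to0$$
shows that its derivative at that point identifies $T\Theta\oplus TD$ with $\Hom(\ker,\mathrm{coker})$. Near that point, the family of operators therefore has the local model
\begin{equation}\label{model}
\R\longrightarrow\R^{n+1},\qquad 1\longmapsto v\qquad(v\in\R^{n+1}).
\end{equation}

\subsection{Gauge groups}

We write $\rho_i$ for the rank of $\pi_i$. For real types, parts (1) and (3) of the next proposition are close to computations in \cite{B2}.

\begin{proposition}\label{gauge}
\begin{enumerate}
\item For real types, the determinant gives an exact sequence
$$1\to\Lambda\to\pi_1\cB\to\Z^g\times\{\pm1\}\to1,$$
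where $\Lambda=(\Z/2)^k$ if $r\geq3$, and $\Lambda=\Z^{k-\nu}\times(\Z/2)^\nu$ if $r=2$. The group $\Lambda$ is generated by gauge transformations supported in small discs around real points, and $b_1(\cB;\Q)=g$. For quaternionic types, $\pi_1\cB=H_1(\Sigma;\Z)\cong\Z^g$ is generated by automorphisms $u\oplus\sig u$ of $F\oplus\sig F$, and $\pi_2\cB=0$.
\item For odd types, some class in $H^1(\cB;\F)$ is non-zero on $-1\in\pi_0\cG=\pi_1\cB$, and hence $\cU\simeq N\times B\{\pm1\}$. For the other types, $-1$ is trivial in $\pi_0\cG$.
\item For $i\geq2$, the number $\rho_i(\cB)$ depends only on $r$ and $w$ for real types, and only on $r$ for quaternionic types. For real types of even rank $r\geq4$, the number $\rho_{r-1}(\cB)+\nu$ depends only on $r$. If $r=2$ and $\nu=k$, then $\rho_2(\cB)\leq1$.
\item For real types, $\pi_i\cB=KR^{-i}(M)$ if $1\leq i\leq r-2$, and $\pi_i\cB$ depends only on $r$ and $w$ if $i\leq2r-2$.
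\item For quaternionic types, the rational Betti numbers of $\cB$ depend only on $r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to homotopy, $\cG$ is the group of those sections of a bundle of groups $U(r)$ over $\Sigma$ that lie in $O(r)$, respectively $Sp(r/2)$, along $\partial\Sigma$. In particular, its homotopy groups are finitely generated.

(1) The gauge group of a real line bundle has contractible components, indexed by $\Z^g\times\{\pm1\}$. The determinant maps onto it, because $E$ has a smooth real summand of rank one. As $SU(r)$ is $2$-connected, the components of the kernel are those of the group of sections of the $SO(r)$-bundle over $\partial\Sigma$. They form the twisted cohomology group $\Lambda=H^1(\partial\Sigma;\pi_1SO(r))$. An element of determinant $-1$ acts on $\Lambda$ by inversion, so $b_1=g$.

In the quaternionic case the determinant equals $1$ on $\partial\Sigma$, and $Sp(r/2)$ is simply connected. So $\pi_0\cG=H^1(\Sigma,\partial\Sigma;\widetilde\Z)=H_1(\Sigma;\Z)$, where $\widetilde\Z$ is the orientation system. The map $u\mapsto u\oplus\sig u$ induces the surjection $H_1(M;\Z)\to H_1(\Sigma;\Z)$. Since $\pi_3Sp(r/2)=\pi_3U(r)$, the group $\pi_1\cG$ is a quotient of $H^2(\Sigma;\Z)=0$.

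(2) If $r$ is odd, use (1). If $r$ is even and $w_i\neq0$, integrate $w_2$ of the real part of the universal bundle over the $i$-th oval. The resulting class takes the value $(r-1)w_i\neq0$ on $-1$. For the other types, $-1$ lies in the circle of automorphisms $z\oplus\bar z$ of $F\oplus\sig F$.

(3) Let $\Pi_q$ be the constructible sheaf on $\Sigma$ formed by the rational homotopy groups of degree $q$ of the fibres. It vanishes for even $q$, so the spectral sequence of the skeletal filtration degenerates, and
$$\rho_i(\cB)=\sum_{p=0}^2\dim H^p(\Sigma;\Pi_{i-1+p}).$$
The sheaves $\Pi_q$ do not depend on $d$ or $w$, with one exception. In the real case with $r$ even, $\Pi_{r-1}$ has a direct summand formed by the $(-1)$-eigenspace of conjugation by a reflection on $\pi_{r-1}SO(r)\otimes\Q$. This summand is the rank one local system on $\partial\Sigma$ with monodromy $w$, and its $H^1$ has dimension $k-\nu$. Finally, if $r=2$ and $\nu=k$, then $H^0(\Pi_1)=0$ and $\dim H^2(\Pi_3)\leq1$.

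(4) The space $\cB$ is a component of the space of equivariant maps from $M$ to $BU(r)$, whose fixed set is $BO(r)$. The maps $BU(r)\to BU$ and $BO(r)\to BO$ are $(2r+1)$-connected and $r$-connected. Stabilising the bundle therefore induces an $(r-1)$-connected map on $\cB$, which gives the first claim. If we stabilise but retain the rank $r$ bundle over the ovals, the induced map is $(2r-1)$-connected. In its target, adding a Bott class supported near two conjugate non-real points identifies the components of degrees $d$ and $d+2$.

(5) The group $\pi_*Sp(r/2)\otimes\Q$ is the invariant part of $\pi_*U(r)\otimes\Q$. By the formula in (3), $\pi_i\cB\otimes\Q$ thus injects into the corresponding group for the full gauge group of $E$. The classifying space of the latter is rationally a product of Eilenberg--MacLane spaces (\cite[Section 2]{AB}). Hence there is a map
$$\cB\to K(\Z^g,1)\times\prod_{i\geq2}K(\pi_i\cB\otimes\Q,i)$$
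which is an isomorphism on $\pi_1$ and on the higher rational homotopy groups. It is then an isomorphism on rational cohomology, and (3) applies.
\end{proof}

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{LS}, \cite{B1}}]\label{perfect}
For real types on $X$, the Betti numbers $b_i(\cB;\F)$ depend only on $r$, and the Harder--Narasimhan stratification of $\cB$ is perfect over $\F$.
\end{theorem}

\section{Homotopy invariants of the moduli spaces}

In this section, $\tau$ and $\tau'$ satisfy the hypotheses of Theorem \ref{main}, and $N\simeq N'$ denotes homotopy equivalence.

\subsection{Even types}

Let $\tau$ be even. Over $\Theta\times\cU$, the virtual bundle $V=V(L,E)$ is a vector bundle of even rank $n$. It is orientable along $\Theta$, because $V(L,F\oplus\sig F)$ is a complex virtual bundle. So $w_1(V)$ is the pull-back of a class $\chi\in H^1(\cB;\F)$. Integrating the twisted Euler class of $V$ over $\Theta$, we obtain
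$$\varepsilon_\Theta=\int_\Theta e(V)\in H^{c-1}(\cU;\Z_\chi).$$

\begin{lemma}\label{euler}
Assume that $\kappa\geq c\geq2$. Then $\varepsilon_\Theta$ takes the value $\pm2$ on a linking sphere of $S_\Theta$, and $0$ on a linking sphere of $S_{\Theta_1}$ for $\Theta_1\neq\Theta$. In particular, the kernel of the surjection $\pi_{c-1}\cU\to\pi_{c-1}\cB$ contains an element of infinite order.
\end{lemma}

\begin{proof}
The system $\Z_\chi$ is trivial on $D$. In $\Theta\times D$ minus the point $(L_0,E_0)$, the cycle $\Theta\times\partial D$ is homologous to a small sphere $S^n$ around that point. By \eqref{model}, the restriction of $V$ to this sphere is $TS^n$, whose Euler number is $2$. For a disc $D$ normal to $S_{\Theta_1}$, the vector bundle $V$ extends over $\Theta\times D$.
\end{proof}

\begin{proposition}\label{even}
If $\tau$ and $\tau'$ are even and $N\simeq N'$, then $\delta=\delta'$.
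\end{proposition}

\begin{proof}
Suppose that $\delta<\delta'$. Both numbers are even and at most $r$.

Assume first that $\delta\leq r-4$, or that $r=2$ (so that $g\geq3$). By Proposition \ref{kappa}, we have $\kappa\geq c\geq2$ and $\kappa'>c$. By \eqref{gerbe}, Proposition \ref{gauge} and Lemma \ref{euler},
$$\rho_{c-1}(N')=\rho_{c-1}(\cB')=\rho_{c-1}(\cB)<\rho_{c-1}(N),$$
a contradiction. This makes sense also for $c=2$, since then $k=0$ and $\pi_1N\cong\pi_1N'=\Z^g\times\{\pm1\}$ is abelian.

There remains the case $k=0$, $r\geq4$, $(\delta,\delta')=(r-2,r)$. Here $\kappa,\kappa'\geq4$, so $\pi_2N=\pi_1(\cG/\R^*)$ is an extension of $\Z/2$ by
$$\pi_1\cG=KR^{-2}(M)=H^2(\Sigma;\Z)=\Z/2 .$$
Write $E=F\oplus\sig F$. The extension is cyclic if and only if the loop $z\oplus\bar z$ is non-zero in $KR^{-2}(M)$. This loop is the transfer of $\beta[F]\in K^{-2}(M)$, where $\beta$ is the Bott class. The transfer of $\beta[\mathrm{pt}]$ is non-zero, because the transfer $H^2(M;\Z)\to H^2(\Sigma;\Z)$ is onto. The degrees of $F$ and $F'$ differ by one, so exactly one of $\pi_2N$ and $\pi_2N'$ is cyclic.
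\end{proof}

\subsection{Odd types}

In this subsection, cohomology has coefficients in $\F$ unless otherwise stated. We first treat the case $\delta=0$, where the first stratum is strictly semi-stable and Theorem \ref{perfect} gives no information about it.

\begin{lemma}\label{zero}
Let $\tau$ be odd, of composite rank $r$, with $\delta=0$.
\begin{enumerate}
\item The surjection $\pi_{c-1}\cU\to\pi_{c-1}\cB$ is not injective if $g\leq3$.
\item We have $b_c(\cU)<b_c(\cB)$ if $g\geq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\kappa\geq c=(r-1)h$. Fix a non-real point $p\in M$.

(1) Suppose that a linking sphere $\partial D$ bounds a disc in $\cU$. Together with $D$, this disc gives a family $E$ over $S^c$ whose only non-stable member is a non-split extension $E_0\in S_\Theta$. Over $\Theta\times S^c$, put $V=V(L,E)$ and $V^-=V(E,L)$. By \eqref{model}, $w_{n+1}(V)\neq0$. No member of the family has a non-zero map to a line bundle of degree $0$, so $V^-$ is a vector bundle of rank $n$, and $w_{n+1}(V^-)=0$.

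By Serre duality, $V^-=-V(L,E\otimes\omega_M)$ in $KO$-theory. As a smooth real bundle, $\omega_M\cong\cO(h(p+\sig p))$. Hence $V+V^-=h\cdot(L^*\otimes E)_p$. All classes of positive degree on $\Theta\times S^c$ have square zero, so the total Stiefel--Whitney classes satisfy
$$w(V^-)=w(V)\,w\big((L^*\otimes E)_p\big)^h .$$
The last factor is $1$ if $h=2$. It is also $1$ if $h=1$. Indeed, $L_p$ is trivial, since $c_1(L_p)=c_1(L_{\sig p})=-c_1(L_p)$. Moreover, by Bott's divisibility theorem, the Chern classes of positive degree of a bundle over $S^c$ are even unless $c\in\{2,4\}$, and these values would give $r=3$ or $5$. Thus $w(V)=w(V^-)$, a contradiction.

(2) Let $\cV\subset\cB^{ss}$ be the open set of bundles which are stable or have graded object $L\oplus F$, with $L$ a line bundle and $F$ stable. In rank $r-1$ and degree $0$, the non-stable locus has codimension at least $(r-2)h\geq6$. Together with \eqref{codim}, this shows that $\cB\setminus\cV$ has codimension at least $c+2$. So $b_c(\cV)=b_c(\cB)$.

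We have $\cV\setminus\cU=S_1\cup S_2$, where $L$ is a sub-bundle on $S_1$ and a quotient on $S_2$. These are closed submanifolds of codimension $c$, with normal bundles $V_1=V(L,F)$ and $V_2=V(F,L)$. They meet along the locus $Z$ of split bundles, which has codimension $2c$, and the inclusions $Z\to S_i$ are homotopy equivalences. So $H^{c+j}(\cV,\cU)=H^j(Z)\oplus H^j(Z)$ for $j=0,1$. By the exact sequence of the pair, it suffices to show that these two groups inject into $H^*(\cV)$. Restricting to $Z$, we have to show that
\begin{equation}\label{rel}
\alpha_1w_c(V_1)+\alpha_2w_c(V_2)=0,\qquad\alpha_i\in H^j(Z),
\end{equation}
implies $\alpha_1=\alpha_2=0$.

Take any loop $(L_t,F_t)$ in $Z$. Choose a loop of real bundles $F_t^+\supset F_t$, with quotients of length one at $p$ and at $\sig p$. The fibres $(F_t^+)_p$ form a trivial complex bundle of rank at least $3$ over the circle. So we can vary the hyperplane that defines $F_t$ in a projective plane, and obtain a family $F$ over $S^1\times\CP^2$. By general position, we can deform it, away from the given loop, into a family of stable bundles. Letting $\pm1$ act on $L_t$, we get a map $S^1\times\CP^2\times B\{\pm1\}\to Z$.

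Let $z$ and $x$ generate the cohomology rings of the last two factors. The modification at $p$ and $\sig p$ adds to $V_1$, and subtracts from $V_2$, a complex line bundle of degree $\pm1$ on $\CP^2$. Hence, for some $\eta_i\in H^1(S^1)$,
$$w_c(V_1)=x^{c-3}(x+\eta_1)(x^2+z),\qquad w_c(V_2)=x^{c-5}(x+\eta_2)(x^4+x^2z+z^2).$$
The pull-backs of the $\alpha_i$ do not involve $z$. The coefficient of $z^2$ in \eqref{rel} shows that $\alpha_2$ pulls back to zero, and then so does $\alpha_1$. As the loop was arbitrary, $\alpha_1=\alpha_2=0$.
\end{proof}

\begin{proposition}\label{odd}
If $\tau$ and $\tau'$ are odd, $r\geq3$ and $N\simeq N'$, then $\delta=\delta'$ and $\nu=\nu'$.
\end{proposition}

\begin{proof}
For $r=3$, the two possible values of $\delta$ are distinguished by compactness. Let $r\geq4$. By Proposition \ref{gauge}(2), $\cU\simeq\cU'$.

\emph{Step 1: $\nu=\nu'$ if $g\geq3$.} We may assume that $r$ is even. We have $\kappa\geq2r-2\geq r+1$, so $\rho_{r-1}(\cU)=\rho_{r-1}(\cB)$, and Proposition \ref{gauge}(3) applies.

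\emph{Step 2: $\delta=\delta'$.} Suppose that $\delta<\delta'$. Then $\delta\leq r/2-1$ if $k>0$, and $\delta\leq r-3$ if $k=0$. In both cases $\delta\leq r-3$. Equality forces either $(r,\delta,\delta')=(4,1,2)$, which compactness excludes, or $\delta'=r-1$, which is prime to $r$. Since $2(r-2)h-c=(r-3)h-\delta$, Proposition \ref{kappa}(1) gives $\kappa'>c$. Therefore
\begin{equation}\label{prime}
\pi_{c-1}\cU'=\pi_{c-1}\cB'\qquad\text{and}\qquad b_c(\cU')\geq b_c(\cB')=b_c(\cB).
\end{equation}

Let $\delta>0$. There is a Harder--Narasimhan stratum of codimension $c$, so $b_c(\cB^{ss})<b_c(\cB)$ by Theorem \ref{perfect}. As $r$ does not divide $2\delta$, a proper sub-bundle of slope $d/r$ has rank between $3$ and $r-3$. So the strictly semi-stable locus is empty, or $r\geq6$ and it has codimension at least
$$3(r-3)h=c+(2r-8)h-\delta\geq c+2 .$$
Thus $b_c(\cU)=b_c(\cB^{ss})<b_c(\cB)$, contradicting \eqref{prime}.

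Let $\delta=0$. Then $N$, and hence $N'$, is not compact. As $0<\delta'<r$, the rank is composite. If $g\geq4$, Lemma \ref{zero}(2) contradicts \eqref{prime}. If $g\leq3$, then $\pi_{c-1}\cB\cong\pi_{c-1}\cB'$ by Proposition \ref{gauge}(4). Indeed, $c-1=r-2$ for $g=2$; and for $g=3$ we have $c-1=2r-3$, and we can arrange $w=w'$ by Step 1 and the operations of Proposition \ref{diffeo}. So $\pi_{c-1}\cU\cong\pi_{c-1}\cB$. A surjection between isomorphic finitely generated abelian groups is injective, which contradicts Lemma \ref{zero}(1).

\emph{Step 3: $\nu=\nu'$ if $g=2$.} Let $r$ be even. We have $1\leq\nu,\nu'\leq3$, and both numbers have the parity of $\delta=\delta'$. So we may assume that $\delta$ is odd. As in Step 1, it suffices to show that $\rho_{r-1}(\cU)=\rho_{r-1}(\cB)$. If $\delta\geq3$, then $r\geq6$ and $\kappa\geq r+2$, so this holds.

If $\delta=1$, then $\kappa=r$, and we need to show that $\pi_r(\cB,\cU)=H_r(\cA,\cA^s;\Z)$ is a torsion group. The only Harder--Narasimhan stratum of codimension $r$ is the set $S\subset\cA$ of extensions of a semi-stable bundle $F$ by a line bundle $L$ of degree $0$. It suffices to show that the normal bundle $V(L,F)$ is non-orientable on each component of $S$. Choose a smooth real splitting $F=L\oplus F_1$. The automorphism $u=(-1,-1,1)$ of $E=L\oplus L\oplus F_1$ is joined to the identity by a path of rotations $u_t$. Follow the path $u_t\cdot(L\oplus F)$, and then return inside the connected set of split structures with $F$ semi-stable. Along this loop, the orientation changes by the sign of $u$ on $\det V(L,F)$. This sign is $-1$, because $V(L,F_1)$ has odd rank $r-1$.
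\end{proof}

\subsection{Quaternionic types}

In this subsection, cohomology is rational unless otherwise stated. A quaternionic bundle of rank $2$ has no invariant line sub-bundle, since $k>0$, and is therefore semi-stable.

\begin{proposition}\label{quat}
If $\tau$ and $\tau'$ are quaternionic and $N\simeq N'$, then $\delta=\delta'$.
\end{proposition}

\begin{proof}
Suppose that $\delta<\delta'$. Then $r=2s\geq4$ and $\delta\leq s-2$. In this proof we put $c=2(r-2)h+2\delta$. We postpone the case $(g,r,\delta)=(2,8,2)$ to Step 3.

Outside that case, the bounds \eqref{codim} for $\tau$ and for $\tau'$ are all at least $c+4$, except for two of those for $\tau$, which equal $c$: the one with $(j,e)=(2,0)$ and, if $\delta=0$, the one with $(j,e)=(r-2,0)$. Indeed, the bounds for sub-bundles are multiples of $4$, those with $4\leq j\leq r-4$ are at least $4(r-4)h>c$, and $r^2h/2\geq c+4$. In particular $b_c(N')\geq b_c(\cB')=b_c(\cB)$, by Proposition \ref{gauge}(5). We shall obtain a contradiction by showing that $b_c(N)=b_c(\cU)<b_c(\cB)$.

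Let $Q$ denote a quaternionic bundle of rank $2$ and degree $0$, and $F$ one of rank $r-2$ and degree $d$. By Proposition \ref{gauge}(1), every loop of bundles $Q$ is homotopic to a loop of bundles $L\oplus\sig L$, with $L\in\Pic^0(\C)$. For these, $V(Q,F)$ and $V(F,Q)$ are complex virtual bundles, namely the negatives of the indices of $L^*\otimes F$ and $F^*\otimes L$. So $V(Q,F)$ and $V(F,Q)$ are orientable on the connected space of all pairs $(Q,F)$, and we orient them by these complex structures.

\emph{Step 1: $\delta>0$.} Let $S$ be the Harder--Narasimhan stratum with quotients $(Q,F)$, and let $\cV$ be the open union of $S$ and the lower strata. Both $\cB\setminus\cV$ and $\cV\setminus(S\cup\cU)$ have codimension at least $c+4$. So it suffices to show that the Gysin map $H^j(S)\to H^{c+j}(\cV)$ is injective for $j=0,1$. Given a loop $(L_t\oplus\sig L_t,F_t)$ in $S$, let $U(1)$ act on $L_t$ by scalars. On $S^1\times BU(1)$, the Euler class of $V(Q,F)$ is $\pm x^{c/2}$, where $x$ generates $H^2(BU(1);\Z)$. This is not a zero divisor, so a class in the kernel vanishes on every loop, and is zero.

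\emph{Step 2: $\delta=0$.} Let $\cV\subset\cB^{ss}$ be the open set where the quaternionic Jordan--H\"older factors (\cite[Section 2.4]{Sch}) are pairwise non-isomorphic. Let $\cU^+\subset\cV$ be the open set where there is only one factor. The locus with at least three factors has codimension at least $4(2s-3)h$, and, for $s=2$, the locus with two isomorphic factors has codimension at least $8h$. With \eqref{codim}, it follows that $\cB\setminus\cV$ and $\cU^+\setminus\cU$ have codimension at least $c+4$.

Let $S_1$ be the space of bundles in $\cV$ together with a sub-bundle $Q$, and $S_2$ that of bundles in $\cV$ together with a quotient $Q$. We omit $S_2$ if $s=2$. The maps $S_i\to\cV$ are proper. They are immersions, since there are no non-zero maps between $Q$ and the complementary factor $F$, and their normal bundles are $V(Q,F)$ and $V(F,Q)$. The map $S_1\sqcup S_2\to\cV\setminus\cU^+$ is bijective outside a subset of codimension at least $c+4$ in $\cV$. So it suffices to show that the Gysin map
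$$H^j(S_1)\oplus H^j(S_2)=H^{c+j}(\cV,\cU^+)\longrightarrow H^{c+j}(\cV)$$
is injective for $j=0,1$. Each $S_i$ is the complement of a set of codimension at least $4$ in the space of all extensions. Hence $S_i$ is connected, and every class in $H^1(S_i)$ is the sum of a class pulled back through $E$ and a class pulled back through $Q$.

We test on the bundles $E=\bigoplus_{i=1}^sQ_i$, with $Q_i=L_i\oplus\sig L_i$. Let $L_1$ run through a loop in $\Pic^0(\C)$ whose homology class $\ell$ is $\sig$-invariant. Such loops span the rational first homology of the space of all $Q$, and that of $\cB$. Let $L_2$ run through a $2$-torus $T^2$ which is orthogonal to $\ell$ for the polarisation, and on which the polarisation restricts to a class $\theta\neq0$. Such a torus exists because $g\geq2$. Keep the other $L_i$ fixed. After general translations, the $Q_i$ are pairwise non-isomorphic throughout, since $3<2g$. Letting $U(1)$ act on each $L_i$, we obtain a map $S^1\times T^2\times BU(1)^s\to\cV$. We normalise the families so that the first Chern class of $L_i$ at a point of $M$ is the generator $x_i$ of the $i$-th factor $BU(1)$.

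For a family of non-trivial line bundles of degree $0$, with first Chern class $x$ at a point of $M$ and pulled-back polarisation $\vartheta$, the Grothendieck--Riemann--Roch theorem gives $\mathrm{ch}\,H^1=e^x(h+\vartheta)$. If $\vartheta^2=0$, the Euler class of $H^1$ is thus $x^h+\vartheta x^{h-1}$. Applying $\sig$ changes the signs of $x$ and $\vartheta$, whereas dualising changes only that of $x$. It follows that
$$e\big(V(Q_i,E/Q_i)\big)=A_i(1+\theta R_i),\qquad e\big(V(E/Q_i,Q_i)\big)=A_i(1-\theta R_i),$$
where
$$A_i=\prod_{l\neq i}(x_i^2-x_l^2)^h,\qquad R_i=\frac{2x_2}{x_2^2-x_i^2}\quad(i\neq2),\qquad R_2=-\sum_{i\neq2}R_i .$$

The pull-back of a Gysin image is a sum over the $s$ branches $Q=Q_i$. Let $(\alpha_1,\alpha_2)$ be in the kernel. If $j=1$, let $y_l$ and $z_l$ be the values on our loop of the parts of $\alpha_l$ pulled back through $E$ and through $Q$. If $j=0$, put $y_l=\alpha_l$ and $z_l=0$. The terms without $\theta$ and with $\theta$ give
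\begin{align*}
(y_1+y_2)\textstyle\sum_iA_i+(z_1+z_2)A_1&=0,\\
(y_1-y_2)\textstyle\sum_iA_iR_i+(z_1-z_2)A_1R_1&=0.
\end{align*}
If $s\geq3$, the terms with $i=2$ have strictly larger degree in $x_2$ than the others. So all the $y_l$ vanish, and then so do the $z_l$. If $s=2$, we have $y_2=z_2=0$ and $R_2=-R_1$. The equations become $(y_1+z_1)A_1\pm y_1A_2=0$, with the same conclusion. As $\ell$ was arbitrary, $\alpha_1=\alpha_2=0$.

\emph{Step 3: $(g,r,\delta,\delta')=(2,8,2,4)$.} Here $\kappa,\kappa'\geq16$. By Proposition \ref{gauge}(1), the universal cover $\widetilde\cU$ is the $2$-connected cover of $N$. So the inclusion $\iota:B\{\pm1\}\to\widetilde\cU$ of the fibre of $\widetilde\cU\to\widetilde N$ is determined by the homotopy type of $N$. For $d=-2$, the complex index bundle of $E$ has rank $-10$, and $-1$ acts on it by $-1$. Its class $w_4$ therefore pulls back non-trivially under $\iota$.

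For $d'=-4$, we can write $E'=E_1\oplus E_1$ with $E_1$ quaternionic. Stabilisation gives a $15$-connected map from $\cB'$ to a connected H-space $\cB_\infty$, whose operation is direct sum. In $\widetilde\cB_\infty$, the map $\iota'$ is twice the corresponding map for $E_1$. As $\widetilde\cB_\infty$ is $2$-connected, all its classes of degree $4$ are primitive. So $\iota'$ induces zero on $H^4(\,\cdot\,;\F)$, and $N\not\simeq N'$.
\end{proof}

\subsection{Rank two}

\begin{proposition}\label{rank2}
If $r=2$, $k>0$ and $N\simeq N'$, then $\nu=\nu'$, and hence $\delta=\delta'$.
\end{proposition}

\begin{proof}
If $\tau$ is quaternionic, then $g\geq3$, $\kappa\geq4$ and $\pi_1N=\Z^g$. If $\tau$ is real, then $\pi_1N$ surjects onto $\pi_1\cB/\langle-1\rangle$, which surjects onto $\Z^g$ with non-trivial kernel. So we may assume that both types are real. Compactness then gives $\delta=\delta'$, so that $\nu\equiv\nu'\pmod2$. If $c\geq3$, then $\kappa\geq3$, and $\pi_1N=\pi_1\cB/\langle-1\rangle$ is polycyclic of Hirsch length $g+k-\nu$, whence $\nu=\nu'$.

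Let $c=2$, so that $(g,\delta)=(2,1)$ or $(3,0)$, and suppose that $\nu<\nu'$. For an odd type, the $2^{k-1}$ loci $S_\Theta\subset\cB$ are connected submanifolds of codimension $2$, each homotopy equivalent to a space of pairs $(L,F)$ of real line bundles. Their intersections, and the rest of $\cB\setminus\cU$, have codimension at least $4$.

\emph{Case 1: $\nu>0$.} Then $\nu<k$ and $\nu'=k=g+1$. Consider the exact sequence, with rational coefficients,
$$H_2(\cB)\to H_2(\cB,\cU)\to H_1(N)\to H_1(\cB)=\Q^g\to0 .$$
The dimension of $H_2(\cB,\cU)$ is the number of $S_\Theta$ whose normal bundle $V(L,F)$ is orientable. Replace $F$ by $F(p-p_0)$, where $p$ runs through the $i$-th oval, starting at $p_0$. Up to a constant factor, the determinant of the index becomes $(L^*\otimes F(-p_0))_p\otimes T_pM$. So $w_1(V(L,F))$ takes the value $w_i+1$ on this loop (compare \cite{OT}). The same holds if we move $L$.

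As $\nu<k$, no $S_\Theta$ is co-orientable for $\tau$, and $b_1(N;\Q)=g$. As $k=g+1$, these loops generate the fundamental group of a real Picard torus. Moreover, the automorphisms $(\pm1,\pm1)$ preserve the orientation of the plane $V(L,F)$. So all $2^g$ loci $S_\Theta$ are co-orientable for $\tau'$. By Proposition \ref{gauge}, $b_2(\cB';\Q)\leq\binom g2+1<2^g$. Hence $b_1(N';\Q)>g$, a contradiction.

\emph{Case 2: $\nu=0$.} Then $g=3$ and $k\geq2$, and we use coefficients in $\F$. For $\tau'$, a split bundle $L\oplus F$ with $L\in\Theta$ has $F$ in a different component $\Theta_1$. On the space $B\{\pm1\}$ given by the automorphisms of $L$, a class $\sum a_\Theta[S_\Theta]$ restricts to $(a_\Theta+a_{\Theta_1})x^2$. So the kernel of $H^2(\cB',\cU')\to H^2(\cB')$ has dimension at most $2^{k-2}$, and
$$b_1(N')=b_1(\cU')-1\leq b_1(\cB')-1+2^{k-2}.$$

For $\tau$, we claim that $\int_\Theta w_4(V(L,E))\in H^1(\cB)$ vanishes. Write $E=L_1\oplus L_1$, with $L_1$ real of degree $0$ and not in $\Theta$. Then $W=V(L,L_1)$ is a plane bundle over the $3$-torus $\Theta$. We evaluate the class on generators of $\pi_1\cB$, and write $t$ for the generator of $H^1(S^1)$.
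\begin{itemize}
\item For a gauge transformation supported near a real point $p$, excision gives $V(L,E)=2W+L_p^*\otimes\zeta$ over $\Theta\times S^1$, with $\zeta\in\widetilde{KO}(S^1)$. As $w(W)^2=1$, the total Stiefel--Whitney class is $1$ or $1+t+t\,w_1(L_p)$. So $w_4=0$.
\item For a gauge transformation of the first summand, $V(L,E)=W_1\oplus W$. Here $W_1$ is obtained from $W$ by translating along a loop $\gamma$ in $\Theta$ and tensoring with a line bundle on $S^1$. So $w_2(W_1)=w_2+t(\iota_\gamma w_2+\epsilon w_1)$, where $w_i=w_i(W)$, $\epsilon\in\F$ and $\iota_\gamma$ is contraction. Every class in $H^2(\Theta)$ is a product of two classes of degree one, so $w_2\cdot\iota_\gamma w_2=0$. Also $w_1w_2=Sq^1w_2=0$. Again $w_4=0$.
\end{itemize}
This proves the claim. By the Bockstein sequence, each $\varepsilon_\Theta$ is divisible by $2$ in $H^1(\cU;\Z_\chi)$. By Lemma \ref{euler}, the reductions mod $2$ of the halves are $2^{k-1}$ classes dual to linking circles, and these circles are trivial in $\cB$. Therefore
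$$b_1(N)\geq b_1(\cU)-1\geq b_1(\cB)-1+2^{k-1}.$$
Since $b_1(\cB)=b_1(\cB')$, we get $b_1(N)>b_1(N')$, a contradiction.
\end{proof}

\section{Classification of the connected components}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Connectedness is part of Proposition \ref{kappa}. The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear, and (4)$\Rightarrow$(3) is Proposition \ref{diffeo}.

Assume (1). If $r$ is odd, both types are odd and Proposition \ref{odd} applies. If $r$ is even and $k=0$, both are even and Proposition \ref{even} applies. If $r=2$ and $k>0$, Proposition \ref{rank2} applies. Finally, let $r\geq4$ be even and $k>0$. Then $\kappa\geq3$, so $\pi_1N=\pi_1\cB/\langle-1\rangle$. By Proposition \ref{gauge}, this is an extension of $\Z^g$ by a finite group, of order $2^{k+1}$, $2^k$ or $1$ according to whether $\tau$ is even, odd or quaternionic. So $\tau$ and $\tau'$ are of the same kind, and (4) follows from Proposition \ref{even}, \ref{odd} or \ref{quat}.
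\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $k>0$, the possible values of $\nu$ are the integers in $[0,k]$ with the parity of $d$, together with $\mathbb H$ when $d$ is even. If $k=0$ and $g$ is even, the real and quaternionic types satisfy $\delta+\delta'=r$. So $\delta=\delta'$ if and only if $d\equiv r/2\pmod r$.
\end{proof}

\subsection{Rank two and even degree in genus two}

\begin{proof}[Proof of Theorem \ref{genus2}]
As $g$ is even, $\Pic^{d/2}$ has real points, so we may assume that $d=0$. Let $J=\Pic^0(\C)$ and $J^\pm=\{L\in J:\sig L=L^{\pm1}\}$. Each of these two groups is a union of $m$ two-dimensional tori (\cite{GH}), and $J^+\cap J^-=J^+[2]$ has $4m$ elements. Let $T$ be the identity component of $J^+$, and put $\Gamma=T[2]\cong(\Z/2)^2$. Since $J$ is generated by $T$ and the identity component of $J^-$, the group $\Gamma=T\cap J^-$ permutes the components of $J^-$ transitively.

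\emph{Step 1: the number of components.} Let $\xi\in J^+$. By Narasimhan and Ramanan (\cite{NR}), the moduli space of semi-stable bundles of rank $2$ and determinant $\xi$ is $\PP^3$, and its non-stable locus $K_\xi=\{L\oplus\xi L^{-1}\}$ is a Kummer quartic. This $\PP^3$ has the real point $\cO\oplus\xi$, so its real locus is $\RP^3$. Tensor product identifies the part of $\cN^{2,0}(\R)$ with determinant in $\xi T$ with
$$\big((\RP^3\setminus K_\xi(\R))\times T\big)/\Gamma .$$
We call the components of $\RP^3\setminus K_\xi(\R)$ \emph{regions}. The components of $\cN^{2,0}(\R)$ over $\xi T$ correspond to the $\Gamma$-orbits of regions. The one given by a region $R$ with stabiliser $\Gamma_R$ is $(R\times T)/\Gamma_R$.

The point $L\oplus\xi L^{-1}$ is real if and only if $L\in J^+$ or $L\otimes\sig L=\xi$, and the latter requires $\xi\in T$. If $\xi\notin T$, then $K_\xi(\R)$ therefore consists of $m/2$ disjoint tori. If $\xi=\cO$, it consists of the $m$ spheres of $J^+/\pm1$ and the $m$ spheres of $J^-/\pm1$, which meet only at the $4m$ real nodes. Each of these tori and spheres separates $\RP^3$, being orientable. Hence the graph with the regions as vertices and these surfaces as edges is a tree.

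A non-trivial element of $\Gamma$ acts on $\PP^3$ with two skew lines of fixed points. It is thus represented by a real matrix of positive determinant, and preserves the orientation of $\RP^3$. It acts on the surfaces through a translation, so it cannot exchange the two sides of one of them. The quotient of the tree by $\Gamma$ is then a tree. It has $m/2$ edges if $\xi\notin T$, and $m+1$ edges if $\xi=\cO$. The number of components is therefore
$$(m+2)+(m-1)(m/2+1)=\tbinom{m+2}2 .$$

\emph{Step 2: the regions for $\xi=\cO$.} Near a real node, $K_\cO(\R)$ is a quadratic cone, with one half on a sphere of $J^+/\pm1$ and the other on a sphere of $J^-/\pm1$. These two edges share the vertex given by the outside of the cone. Every component of $J^+$ meets every component of $J^-$, and in a tree this forces all $2m$ edges to have a common vertex $R_0$. Each of the other $2m$ regions, which we call \emph{leaves}, is bounded by a single tame sphere. As $\RP^3$ is irreducible, a leaf is a ball or the complement of a ball. At most one leaf is of the second kind, since any two projective planes in $\RP^3$ meet.

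If $m\geq2$, the group $J^+[2]$ permutes the $m$ leaves of each family transitively, so all leaves are balls. Let $m=1$, and write $X$ as $y^2=f(x)$ with $\deg f=6$. Replacing $f$ by $-f$ preserves $K_\cO(\R)\subset\RP^3$ and exchanges $J^+$ and $J^-$. If $(k,a)=(1,1)$, then $f$ has two real roots, and the two curves have the same topological type. By the argument of Proposition \ref{diffeo}, the two leaves are homeomorphic, so both are balls.

If $(k,a)=(1,0)$ or $(0,1)$, we may assume that $f>0$. Projection from the node $\cO\oplus\cO$ sends the point of $K_\cO$ given by $L=\omega_M^{-1}(P_1+P_2)$ to $\{x(P_1),x(P_2)\}\in\mathrm{Sym}^2\PP^1=\PP^2$ (\cite[Chapter 3]{CF}). The pairs $\{x,-1/x\}$, for $x\in\RP^1$, form a line in $\RP^2$. Each corresponding line through the node meets $K_\cO$ in two further, distinct smooth points, both on $J^+/\pm1$. These intersections are transverse, and the line is not tangent to the cone. The two arcs of the line that end at the node lie on the same side of the sphere $J^+/\pm1$, so they lie in $R_0$. The third arc then lies in the leaf bounded by that sphere. The midpoints of these third arcs form a loop in the leaf which projects to a non-trivial loop in $\RP^2$. So this leaf is the complement of a ball, and the other leaf is a ball.

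\emph{Step 3: the components for $\xi=\cO$.} A leaf $R$ which is a ball gives an oriented $\R^3$-bundle over the torus $T/\Gamma_R$. By Smith theory, $\Gamma_R$ fixes a point of $R$, so this bundle is the flat vector bundle of a faithful representation $\Gamma_R\to SO(3)$. Its class $w_2$ is non-zero if $\Gamma_R=\Gamma$, and zero otherwise. Accordingly we get $Y_1$ or $Y_0$. These are not homeomorphic, because only $Y_0$ is spin. The stabiliser is $\Gamma$ for the leaves of $J^+$, and has order $4/m$ for the single orbit of leaves of $J^-$. A leaf which is the complement of a ball gives $P$, and $R_0$ gives $C$.

The complement of $R_0$ consists of $2m$ rationally acyclic pieces joined at $4m$ points. So it has the rational cohomology of a connected graph, whose quotient by $\Gamma$ has $m+1$ vertices and $m$ edges. By Alexander duality over $\Q$, we get $b_1(R_0)=2m+1$ and $H^1(R_0;\Q)^\Gamma=0$. Hence $C$, $P$, $Y_0$ and $Y_1$ all have $b_1=2$, and the maximal free abelian cover of each is homotopy equivalent to its region. This distinguishes the homotopy types of $C$, $P$ and the $Y_i$.

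\emph{Step 4: the components for $\xi\notin T$.} Let $R$ be a region bounded by $j$ tori. By duality, $b_1(R)=j$, and $H^1(R;\Q)$ injects into the cohomology of the boundary, on which $\Gamma$ acts trivially. So the corresponding component has $b_1=2+j$.

If $k=3$, there are two tori and three regions. A suitable element of $J^+[2]$ exchanges the two tori, and hence the two regions with $j=1$. The three non-zero values of $w$ give diffeomorphic spaces, by Proposition \ref{diffeo}. We obtain $6Z_3\sqcup3Z_4$.

If $k=2$, then $w=(1,1)$ and $N_\tau$ has two components. It remains to show that they are diffeomorphic. The surface $\Sigma$ is a projective plane with two holes, and $\pi_1\Sigma=\langle\gamma,e_1,e_2\mid\gamma^2e_1e_2=1\rangle$, where $e_1,e_2$ are the ovals and $\gamma$, $\gamma e_1$ are one-sided simple closed curves. For $E\in N_\tau$, the flat bundle $\mathfrak{su}(E)$ descends to a flat $SO(3)$-bundle on the interior of $\Sigma$. Along an oval, $\sig$ acts on $\mathfrak{su}(E)$ as a half-turn, and the holonomy of $e_i$ reverses its axis because $w_i=1$. So $e_i$ acts as a half-turn about a perpendicular axis. For lifts of the holonomies to $SU(2)$, we get
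$$\tr(\gamma)\,\tr(\gamma e_1)=\tr(\gamma^2e_1)+\tr(e_1)=0 .$$
Thus $N_\tau$ is the union of the closed sets $\{\tr(\gamma)=0\}$ and $\{\tr(\gamma e_1)=0\}$.

These sets are disjoint. Indeed, if both traces vanish, then $e_2=e_1$ in $SO(3)$, and $\gamma$ reverses their common axis. This axis then defines a parallel, $\sig$-anti-invariant section of $\mathfrak{su}(E)$ away from the ovals. The section extends across the ovals, being perpendicular there to the axis of $\sig$, and this contradicts stability. Finally, cutting $\Sigma$ along $\gamma$ or along $\gamma e_1$ gives a pair of pants, so a diffeomorphism of $\Sigma$ takes one curve to the other. As in Proposition \ref{diffeo}, it induces a diffeomorphism between the two closed sets, which are therefore the two components. We obtain $2Z_3$, and the table is complete.
\end{proof}

\end{document}
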